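# Exact reductive completions and the sharp range of quasi-projectivity for enveloping quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Doran and Kirwan bounds the stable and semistable loci of a unipotent action by those of a reductive action. It also asserts that the enveloping quotient is an open subvariety of a reductive GIT quotient. We show that, for every linear algebraic group, both bounds can be made equalities at once. We then determine the dimensions in which the second assertion holds. An enveloping quotient of a normal variety is quasi-projective whenever its dimension is at most 3. For every connected non-reductive group and every $d\ge4$, some smooth polarised variety has a $d$-dimensional enveloping quotient that is not quasi-compact.

## 1. Introduction

We work over an algebraically closed field $k$ of characteristic 0. Varieties are irreducible and separated.

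### Definitions

Let a linear algebraic group $H$, with unipotent radical $U$, act on a normal variety $X$ with a linearised line bundle $L$. Put
$$S=\bigoplus_{m\ge0}H^0(X,L^m),\qquad A=S^H .$$
For a nonzero homogeneous $f\in A_+$ we have $A_{(f)}=k[X_f]^H$. Let $I^{fg}$ be the set of such $f$ for which this algebra is finitely generated. Following [DK, BDHK1], the *enveloping quotient* and the *semistable locus* are
$$E=\bigcup_{f\in I^{fg}}D_+(f)\subseteq \operatorname{Proj}A,\qquad X^{ss}=\bigcup_{f\in I^{fg}}X_f .$$
In [DK] they are written $X/\!/H$ and $X^{ss,fg}$. Neither changes when $L$ is replaced by a positive power. There is a natural map $q:X^{ss}\to E$. The union of all the $X_f$ is denoted $X^{nss}$.

Suppose now that $X$ is projective and $L$ is ample. Let $I^s$ be the set of $f$ such that $H$ has finite stabilisers on $X_f$ and $X_f$ is a principal $U$-bundle over an affine variety. The *stable locus* is $X^s=\bigcup_{f\in I^s}X_f$. For unipotent $H$ it is the set $X^{lts}=X^{ms}$ of [DK].

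Fix a homomorphism $\rho:H\to G$ to a connected reductive group that is injective on $U$. Put
$$W=G\times^UX,\qquad L_W=G\times^UL,\qquad \Gamma=G\times H/U .$$
The reductive group $\Gamma$ acts by $(g',hU)[g,x]=[g'g\rho(h)^{-1},hx]$. We identify $X$ with the fibre of $W\to G/U$ over the base point, so that $W=\Gamma\times^HX$.

### Previous results

For unipotent $H$ and a "fine reductive envelope" $Y\supseteq W$, Theorem 5.3.1 of [DK] gives
$$X\cap Y^s\subseteq X^s\subseteq X^{ss}\subseteq X\cap Y^{ss}=X^{nss}. \tag{1}$$
It also states that $E$ is an open subvariety of the projective variety $Y/\!/\Gamma$.

The best general result I know is due to Bérczi, Doran, Hawes and Kirwan [BDHK1], who extend these inclusions to all $H$. Both papers obtain equality in the two outer inclusions for "strong" envelopes, which need not exist (Remark 2.2).

The same four authors noticed a gap in the proof that $E$ is quasi-projective; see [BDHK2, Remark 1.7]. They treat $E$ only as a scheme locally of finite type. In its place they use *inner enveloping quotients*, the quasi-compact open subsets of $E$ containing $q(X^{ss})$. To my knowledge, no example with $E$ not quasi-compact has been given.

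The affine analogue of $E$ is the algebraic locus of Dufresne and Kraft [DuKr]. They note that it is a variety exactly when the finite generation ideal of Derksen and Kemper [DeKe] is the radical of a finitely generated ideal. It is a variety in Roberts' example. Schröer [Sc] proved a related finiteness theorem for homogeneous spectra of divisors on proper normal surfaces. Stronger conclusions are known for graded unipotent groups under additional hypotheses [BDHK2]. We make no such assumptions.

### New results

**Theorem A (exact completions).** Let $H$ be any linear algebraic group, $X$ a normal projective $H$-variety, and $L$ an ample linearisation. Let $V\subseteq E$ be an inner enveloping quotient. There are a normal projective $\Gamma$-equivariant completion $Y$ of $W$ and an ample $\Gamma$-linearisation $M$ on $Y$, extending some $L_W^N$ with $N>0$, such that:

1. $X\cap Y^s=X^s$ and $X\cap Y^{ss}=X^{ss}$.
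2. $V$ is an open subvariety of $Y/\!/\Gamma$, and the quotient map restricts to $q$ on $X^{ss}$.
3. $V$ has an ample line bundle $L_H$ with $q^*L_H=L^N$ and $H^0(V,L_H^m)=H^0(X^{ss},L^{Nm})^H$ for all $m\geq 0$.

Thus both intrinsic loci are always given exactly by the Hilbert–Mumford criterion on one projective variety. This is an existence statement, since the construction of $Y$ uses invariants.

One can take $V=E$ precisely when $E$ is quasi-compact. The next two theorems find the dimensions in which this always holds.

**Theorem B.** Let $H$ be any linear algebraic group, $X$ any normal $H$-variety, and $L$ any linearisation. If $\dim E\le3$, then $E$ is quasi-projective. In particular, Theorem A holds with $V=E$ if some orbit has codimension at most 3, or if $\dim X\le4$.

**Theorem C (sharpness).** Let $H$ be connected and not reductive, and let $d\ge4$. There is a smooth projective $H$-variety of dimension $d+\dim H$, with trivial generic stabiliser and an ample linearisation, whose enveloping quotient has dimension $d$ and is not quasi-compact.

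So for connected $H$, all $d$-dimensional enveloping quotients of normal polarised projective $H$-varieties are varieties **if and only if $H$ is reductive or $d\le3$**. In particular, Proposition 4.2.9 and Theorem 5.3.1 of [DK] are false as stated, already for $\mathbb G_a$ acting on a smooth fivefold.

The failure also occurs on projective spaces. Let $\mathbb G_a^n$ act on $\mathbb C[x_1,\dots,x_n,y_1,\dots,y_n]$ by Nagata's formula $x_i\mapsto x_i$, $y_i\mapsto y_i+t_ix_i$.

**Theorem D.** Let $k=\mathbb C$ and $n>r\ge3$. Let $H\subset\mathbb G_a^n$ be a very general subspace of codimension $r$. The enveloping quotient of $(\mathbb P^{2n-1},\mathcal O(1))$ by $H$ is quasi-compact if and only if
$$\frac12+\frac1r+\frac1{n-r}>1 .$$
For example, quasi-compactness fails for $\mathbb G_a^3$ on $\mathbb P^{17}$ and for $\mathbb G_a^4$ on $\mathbb P^{15}$.

This inequality is the known criterion for finite generation of $A$ [Mu, CT]. Failure of quasi-compactness is in general a strictly stronger property than failure of finite generation (Remark 4.3).

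## 2. Proof of Theorem A

We use reductive GIT as in [MFK]; "stable" means properly stable.

The variety $G/U$ is quasi-affine, and by Matsushima's criterion it is affine only if $U=1$. The bundle $L_W$ is ample relative to $G/U$, so it is ample. Put $B=\bigoplus_mH^0(W,L_W^m)$. This is a rational $\Gamma$-module, and restriction to $X$ identifies $B^\Gamma$ with $A$.

The following lemma is essentially [DK, Proposition 5.1.10].

**Lemma 2.1.** We have $f\in I^s$ if and only if $W_f$ is affine and $\Gamma$ has finite stabilisers on $W_f$. In particular $I^s\subseteq I^{fg}$.

*Proof.* The conditions on stabilisers agree because $W_f=\Gamma\times^HX_f$. If $X_f$ is a principal $U$-bundle over an affine variety, then $W_f$ is a principal $G$-bundle over the same variety, so it is affine.

Conversely, let $W_f$ be affine. The stabiliser of a point on a closed $G$-orbit is both reductive and unipotent, hence trivial. Every orbit closure contains a closed orbit, so all $G$-orbits are closed and free. By Luna's slice theorem, $W_f\to W_f/\!/G$ is a principal $G$-bundle. The fibre $X_f$ of the equivariant map $W_f\to G/U$ is a reduction of its structure group to $U$.

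Finally, $A_{(f)}=k[W_f]^\Gamma$ is finitely generated when $W_f$ is affine. ∎

Choose $f_1,\dots,f_l\in I^{fg}$, of a common degree $d$, such that
$$X^{ss}=\bigcup_iX_{f_i},\qquad X^s=\bigcup_{f_i\in I^s}X_{f_i},\qquad V\subseteq\bigcup_iD_+(f_i).$$
We embed $W$ using the sum of two linear systems.

**A system vanishing outside $X^{ss}$.** For each $i$ choose finitely many generators of $A_{(f_i)}$. If $f_i\in I^s$, also choose finitely many generators of $k[W_{f_i}]=B_{(f_i)}$. Write all these generators as $b/f_i^e$, with one exponent $e$. In the first case take $b\in A$.

Choose a multiple $N>de$ of $d$ such that $L_W^N$ is very ample. Let $P\subseteq B_N$ be the finite-dimensional $\Gamma$-module generated by the sections $\hat f_i=f_i^{N/d}$ and $bf_i^{N/d-e}$. Since the $f_i$ are invariant, $P$ lies in the ideal $(f_1,\dots,f_l)B$. So every element of $P$ vanishes on $X\setminus X^{ss}$.

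**An embedding with unstable image.** Choose a finite-dimensional submodule $Q_0\subseteq B_N$ defining an immersion $\iota:W\to\mathbb P(Q_0^*)$. If $U=1$, put $Q=Q_0$.

Suppose $U\ne1$. Embed $G/U$ as a dense open orbit in an affine $\Gamma$-variety $Z$. The boundary is nonempty. Let $J\subset k[Z]$ be a finite-dimensional submodule generating its ideal. The equivariant map $\theta:Z\to J^*$ vanishes exactly on the boundary. Hence $v=\theta(1\cdot U)$ is nonzero and has $0$ in its orbit closure. By the Hilbert–Mumford theorem, some one-parameter subgroup $\lambda$ of $\Gamma$ satisfies $\lim_{t\to0}\lambda(t)v=0$.

Choose $j$ larger than the absolute values of all weights of $\lambda$ on $Q_0^*$, and put $Q=Q_0\otimes\operatorname{Sym}^jJ$. Multiplication $Q\to B_N$ defines the map
$$W\to\mathbb P(Q^*),\qquad w=[g,x]\mapsto \iota(w)\otimes\theta(gU)^j .$$
It is an immersion, being $(\iota,[\theta])$ followed by a Segre–Veronese embedding. For $x\in X$, all $\lambda$-weights occurring in $\iota(x)\otimes v^j$ are positive. So every point of $X$ is unstable in $\mathbb P(Q^*)$.

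**The completion.** The map $W\to\mathbb P(P^*\oplus Q^*)$ is an immersion, because its projection to $\mathbb P(Q^*)$ is one. Let $Y$ be the normalisation of the closure of its image, and let $M$ be the pullback of $\mathcal O(1)$. Then $M$ is ample, $W$ is open in $Y$, and $M|_W=L_W^N$. All elements of $P$ extend to sections of $M$.

**Semistable points.** The invariants $\hat f_i$ show that $X^{ss}\subseteq Y^{ss}$. Let $x\in X\setminus X^{ss}$.

If $U=1$, then $A$ is finitely generated and $X^{ss}=X^{nss}$. So every invariant of positive degree vanishes at $x$.

If $U\ne1$, the $P^*$-coordinate of $x$ is zero, so $x$ is unstable in $\mathbb P(P^*\oplus Q^*)$. The section ring of $(Y,M)$ is integral over $\operatorname{Sym}(P\oplus Q)$. Apply the Reynolds operator to a homogeneous integral equation for an invariant section of positive degree. This gives a monic equation whose other coefficients are invariant polynomials of positive degree. They vanish at $x$, so the section does too.

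In both cases $x\notin Y^{ss}$.

**Stable points.** Let $f_i\in I^s$. Then $W_{f_i}\subseteq Y_{\hat f_i}$ is an open immersion of affine varieties. By the choice of $P$, the ring $k[Y_{\hat f_i}]$ contains generators of $k[W_{f_i}]$. Hence $W_{f_i}=Y_{\hat f_i}$. Stabilisers on this set are finite, so it lies in $Y^s$. Thus $X^s\subseteq Y^s$.

Conversely, let $x\in X\cap Y^s$, and let $\pi:Y^{ss}\to Y/\!/\Gamma$ be the quotient map. The set $\pi\big(Y^{ss}\setminus(W\cap Y^s)\big)$ is closed. It does not contain $\pi(x)$, since $\pi^{-1}\pi(x)=\Gamma x$. So some invariant section $F$ of positive degree satisfies $x\in Y_F\subseteq W\cap Y^s$. Then $W_F=Y_F$ is affine with finite stabilisers, and $x\in X^s$ by Lemma 2.1. This proves part 1.

**The quotient.** Restriction embeds $R=\bigoplus_mH^0(Y,M^m)^\Gamma$ in the Veronese ring $A^{(N)}$. By the choice of $P$ we have $R_{(\hat f_i)}=A_{(f_i)}$. Under the induced map $\bigcup_iD_+(f_i)\to\operatorname{Proj}R$, the preimage of $D_+(\hat f_i)$ is $D_+(f_i)$. So this map is an open immersion, which proves part 2.

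For part 3, take $L_H=\mathcal O_{\operatorname{Proj}A}(N)|_V$. On $\bigcup_i D_+(f_i)$ the sheaf $\mathcal O(N)$ is invertible and generated by the sections $\hat f_i$. Their non-vanishing loci are affine, so it is ample. Over each $D_+(f)\subseteq V$, both spaces of sections in part 3 equal $(A_f)_{Nm}$, and these identifications glue. ∎

**Remark 2.2.** Theorem A cannot be obtained using only the fine envelopes of [DK]. Let $T$ be a representation of a unipotent group $H$ such that $R=k[T]^H$ is not finitely generated. Put $X=\mathbb P(T\oplus k)$. The point $[0:1]$ lies in $X^{nss}$. If it lay in $X^{ss}$, some $R_g$ with $g(0)\ne0$ would be finitely generated. Then $R_+/R_+^2$ would be finite-dimensional, and $R$ would be finitely generated. So $X^{ss}\neq X^{nss}$. By (1), no fine envelope, strong or otherwise, has $X\cap Y^{ss}=X^{ss}$.

## 3. Proof of Theorem B

We first find a quasi-compact open subset of $E$ that misses no divisor. We then bound the number of curves and points that can be added to it.

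**Lemma 3.1.** If $E$ is nonempty, it is normal and integral, and its quasi-compact open subsets are quasi-projective. One of these subsets has complement of codimension at least 2.

*Proof.* The rings $k[X_f]^H$ are normal domains, and $\operatorname{Proj}A$ is separated. On a finite union of sets $D_+(f_i)$, with $f_i\in I^{fg}$ of a common degree $d$, the sheaf $\mathcal O(d)$ is invertible and ample. This proves the first sentence.

The ring $S$ is the ring of functions on the total space of $L^{-1}$, which is a normal variety. So $S$ is a Krull domain, and so is $A=S\cap\operatorname{Frac}A$. Fix $f\in I^{fg}$. In a Krull domain, $fA$ has finitely many minimal primes $\mathfrak p_1,\dots,\mathfrak p_l$ [Ma, §12]. They are homogeneous.

Choose a quasi-compact open $V_0\subseteq E$ containing $D_+(f)$ and those $\mathfrak p_i$ that lie in $E$. Any $\mathfrak p\in E\setminus V_0$ contains some $\mathfrak p_i$. Since $E$ is open, $\mathfrak p_i\in E$, and hence $\mathfrak p_i\in V_0$. Thus $0\subsetneq\mathfrak p_i\subsetneq\mathfrak p$. ∎

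For a complex variety, $H_i^{BM}$ denotes rational Borel–Moore homology, and $b_i^{BM}$ denotes its dimension, which is finite. We write $b_2=\dim H^2(-,\mathbb Q)$. The point of the next lemma is that its bound does not depend on $V'$.

**Lemma 3.2.** Let $V'$ be a normal quasi-projective complex variety of dimension $n\ge2$. Let $V^\circ\subseteq V'$ be a smooth open subset whose complement has codimension at least 2. Then the classes of closed algebraic curves in $V'$ span a subspace of $H_2^{BM}(V')$ of dimension at most $b_2(V^\circ)+1$.

*Proof.* Let $\pi:T\to\overline{V'}$ be a projective resolution of a projective completion, chosen to be an isomorphism over $V^\circ$. Put $T'=\pi^{-1}(V')$. Let $N^1\subseteq H^2(T,\mathbb Q)$ and $N_1\subseteq H_2(T,\mathbb Q)$ be the spans of the classes of divisors and of curves. Fix an ample class $h$.

By hard Lefschetz and the Lefschetz $(1,1)$ theorem, $h^{n-2}:N^1\to N_1$ is an isomorphism. By the Hodge index theorem, the form $D^2h^{n-2}$ on $N^1$ has signature $(1,\dim N^1-1)$. In particular, the pairing between $N^1$ and $N_1$ is perfect.

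Let $N_0\subseteq N_1$ be spanned by the curves that lie in $T\setminus T'$ or are contracted to a point of $V'$. Restriction followed by proper pushforward gives a map
$$N_1\to H_2^{BM}(T')\to H_2^{BM}(V'),$$
which kills $N_0$. Its image contains every curve class, since each curve in $V'$ is dominated by a curve in $T'$. It therefore suffices to bound the dimension of the annihilator $N_0^\perp\subseteq N^1$.

Let $K$ be the kernel of $N_0^\perp\to H^2(V^\circ,\mathbb Q)$. We must show that $\dim K\le1$. By the Gysin sequence, each class in $K$ is represented by a $\mathbb Q$-divisor $D$ supported in $T\setminus V^\circ$.

The divisor $D|_{T'}$ is $\pi$-exceptional, by the codimension hypothesis. It has degree zero on every contracted curve. The negativity lemma [KM, Lemma 3.39], applied to $\pm D|_{T'}$, gives $D|_{T'}=0$. Thus $D$ is supported in $T\setminus T'$, so $Dh^{n-2}\in N_0$. Since $D\in N_0^\perp$, we get $D^2h^{n-2}=0$.

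So $K$ is totally isotropic for a form of signature $(1,\dim N^1-1)$. Hence $\dim K\le1$. ∎

**Proposition 3.3.** There is no infinite chain of open immersions $V_0\subsetneq V_1\subsetneq\cdots$ of normal quasi-projective varieties in which every $V_i\setminus V_0$ has dimension at most 1 and codimension at least 2.

*Proof.* Such a chain is defined over a countable algebraically closed subfield of $k$, which embeds in $\mathbb C$. So we may assume $k=\mathbb C$.

Put $Z_i=V_i\setminus V_0$, and let $c_i$ be the number of its one-dimensional irreducible components. Their classes form a basis of $H_2^{BM}(Z_i)$. The exact sequence
$$H_3^{BM}(V_0)\to H_2^{BM}(Z_i)\to H_2^{BM}(V_i)$$
and Lemma 3.2 give
$$c_i\le b_3^{BM}(V_0)+b_2\big((V_0)_{\rm reg}\big)+1 .$$
As $Z_i$ is open in $Z_{i+1}$, the sequence $c_i$ is nondecreasing. So it is constant from some index $j$ on.

For $i>j$, the set $V_i\setminus V_j$ is then finite, and it has at least $i-j$ points. But the exact sequence
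$$H_1^{BM}(V_j)\to H_0^{BM}(V_i\setminus V_j)\to H_0^{BM}(V_i)$$
bounds its cardinality by $b_1^{BM}(V_j)+1$. This is a contradiction for large $i$. ∎

*Proof of Theorem B.* We may assume $E\neq\emptyset$. Take $V_0$ from Lemma 3.1. If $\dim E\le3$, then $\dim(E\setminus V_0)\le1$. If $E$ were not quasi-compact, adding affine charts one at a time would produce a chain excluded by Proposition 3.3. So $E$ is quasi-compact, and hence quasi-projective.

For the last assertion, note that $\dim E\le\operatorname{trdeg}k(X)^H$, which is the least codimension of an orbit. Now let $X$ be projective of dimension at most 4, with $L$ ample. If $U$ acts nontrivially on $X$, then $\dim E\le3$. Otherwise $U$ acts on $L$ by a character, which must be trivial. Then $A=S^{H/U}$ is finitely generated and $E=\operatorname{Proj}A$ is projective. ∎

## 4. A smooth fivefold with a $\mathbb G_a$-action

We realise a multigraded section ring of a surface as a ring of $\mathbb G_a$-invariants, in the spirit of [Wi]. The use of infinitely many $(-1)$-curves in Hilbert's fourteenth problem is familiar from [Mu, To]. Here each such curve gives a new finitely generated chart.

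### The surface

Reducible and non-reduced plane cubics form a set of codimension 2. So a general pencil of cubics has nine distinct base points and only integral members. Let $\Sigma$ be the blow-up of the base points, with exceptional curves $e_1,\dots,e_9$. The elliptic fibration $\Sigma\to\mathbb P^1$ has integral fibres, of class $\Phi=-K_\Sigma$.

Put $u=e_1-e_2$. Then
$$e_9^2=-1,\quad e_9\cdot\Phi=1,\quad \Phi^2=0,\quad u^2=-2,\quad u\cdot e_9=u\cdot\Phi=0 .$$
In particular, the intersection form on $\langle e_9,u,\Phi\rangle$ is nondegenerate.

**Lemma 4.1.** For each integer $n$, the class $c_n=e_9+nu+n^2\Phi$ is that of a $(-1)$-curve $C_n$. If $\sigma_n:\Sigma\to\Sigma_n$ contracts $C_n$, then $C_n+\Phi$ is the pullback of an ample divisor on $\Sigma_n$.

*Proof.* We have $c_n^2=-1$ and $c_n\cdot\Phi=1$, so $\chi(c_n)=1$. Also $h^2(c_n)=0$, because $(K_\Sigma-c_n)\cdot\Phi<0$. Thus $c_n$ is effective.

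Since the fibres are integral, $c_n=C_n+j\Phi$ for a section $C_n$ and some $j\ge0$. Adjunction gives $C_n^2=-1$. Hence $-1=c_n^2=-1+2j$, and $j=0$.

The class $C_n+\Phi=\sigma_n^*(-K_{\Sigma_n})$ has square 1. It has degree 1 on fibres, and positive degree on every horizontal curve other than $C_n$. By Nakai's criterion, $-K_{\Sigma_n}$ is ample. ∎

### The action

The class $e_9+2\Phi$ is also ample by Nakai's criterion. Put $\Theta=m(e_9+2\Phi)$. Choose $m$ so large that $\Theta-\Phi$ and $\Theta-u$ are globally generated and
$$F=3\Theta-\Phi-u$$
is ample. Let $\mathcal K=\mathcal O(\Phi)\oplus\mathcal O(u)$ and $\mathcal V=\mathcal O(\Theta)^{\oplus3}$.

The bundle $\mathcal Hom(\mathcal K,\mathcal V)$ is globally generated, and $3\times2$ matrices of rank at most 1 have codimension 2. So a general map $\alpha:\mathcal K\to\mathcal V$ has rank 2 outside a finite set. Wedging with $\wedge^2\alpha$ defines, on all of $\Sigma$, a map
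$$\varphi:\mathcal V\to\det\mathcal V\otimes(\det\mathcal K)^{-1}=\mathcal O(F).$$
Outside the finite set, the sequence $0\to\mathcal K\to\mathcal V\to\mathcal O(F)\to0$ is exact.

Let $\mathbb G_a$ act on $\mathcal V\oplus\mathcal O(F)$ by $t(v,z)=(v,z+t\varphi(v))$. Put
$$X=\operatorname{Proj}_\Sigma\operatorname{Sym}(\mathcal V\oplus\mathcal O(F)),\qquad L=\mathcal O_X(1).$$
Then $X$ is a smooth rational projective fivefold. The linearised bundle $L$ is ample, because $\mathcal V\oplus\mathcal O(F)$ is a sum of ample line bundles.

Outside the finite set, the symmetric algebra is locally $\mathcal O_\Sigma[y_1,y_2,y_3,z]$, where $y_1,y_2$ is a basis of $\mathcal K$. The action fixes $y_1,y_2,z$ and sends $y_3$ to $y_3+tz$. So the generic stabiliser is trivial, and the invariant subsheaf there is $\operatorname{Sym}(\mathcal K\oplus\mathcal O(F))$. Sections of vector bundles on $\Sigma$ extend across finite sets. Therefore
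$$A=\bigoplus_{a,b,c\ge0}H^0(\Sigma,a\Phi+bu+cF), \tag{2}$$
with degree $a+b+c$. This grading is refined by a grading by the rank 3 lattice $\Lambda=\langle\Phi,u,F\rangle$.

**Proposition 4.2.** The enveloping quotient $E$ of $(X,L)$ has dimension 4. It is contained in no quasi-compact subset of $\operatorname{Proj}A$.

*Proof.* Fix $n\ge1$. Write $\sigma=\sigma_n$ and $p=\sigma(C_n)$. We have
$$3m(C_n+\Phi)=(3mn^2-3m+1)\Phi+(3mn+1)u+F, \tag{3}$$
and all three coefficients are positive.

By Lemma 4.1, some positive multiple of this class has a section $f_n$ with non-vanishing locus $\sigma^{-1}(O)$, where $O$ is an affine neighbourhood of $p$. We may take $O$ so small that $\sigma_*\Phi$, $\sigma_*u$ and $\sigma_*F$ are principal on it. By (2) and the positivity in (3), $f_n\in A_+$ and
$$A_{f_n}=\bigoplus_{D\in\Lambda}H^0(\sigma^{-1}(O),D).$$

Let $\mathfrak m\subset k[O]$ be the ideal of $p$. Since $D=\sigma^*\sigma_*D-(D\cdot C_n)C_n$, the summand of degree $D$ is $\mathfrak m^{\max(D\cdot C_n,0)}$. These identifications are compatible with multiplication. Since $\Phi\cdot C_n=1$, we have $\Lambda=\mathbb Z\Phi\oplus(\Lambda\cap C_n^\perp)$. Hence
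$$A_{f_n}\cong k[O][\mathfrak m\tau,\tau^{-1}][s_1^{\pm1},s_2^{\pm1}],$$
where $\tau$ has degree $\Phi$ and the degrees of $s_1,s_2$ form a basis of $\Lambda\cap C_n^\perp$.

This algebra is finitely generated of dimension 5. Its degree zero part $A_{(f_n)}$ is therefore finitely generated of dimension 4. So $f_n\in I^{fg}$ and $\dim E=4$.

The quotient of $A_{f_n}$ by the ideal $(\mathfrak m\tau,\tau^{-1})$ is $k[s_1^{\pm1},s_2^{\pm1}]$. Let $\mathfrak p_n$ be the contraction of this ideal to $A$. It is a homogeneous prime not containing $f_n$, so it is a point of $E$. It contains every graded piece $A_D$ with $D\cdot C_n\ne0$.

Now let $n$ vary. For $0\ne D\in\Lambda$, the expression
$$D\cdot C_n=D\cdot e_9+n\,(D\cdot u)+n^2\,(D\cdot\Phi)$$
is a nonzero polynomial in $n$, by nondegeneracy. Each $g\in A_+$ is a finite sum of elements of nonzero $\Lambda$-degree. So $g\in\mathfrak p_n$ for all but finitely many $n$. Hence no finite union of sets $D_+(g)$ contains all the $\mathfrak p_n$. ∎

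**Remark 4.3.** Apply the same construction to a complex elliptic curve, with $\mathcal K$ a non-torsion line bundle of degree 0 and $\mathcal V$ of rank 2. It gives $A=\bigoplus_{a,c\ge0}H^0(\mathcal K^a(cF))$. The nonzero pieces are indexed by $\{(0,0)\}\cup\{(a,c):c\ge1\}$, which is not a finitely generated monoid. So $A$ is not finitely generated. However $\dim E=2$, so $E$ is quasi-projective by Theorem B.

## 5. Proof of Theorem C

First let $H=\mathbb G_a$. Multiply the fivefold of §4 by $(\mathbb P^{d-4},\mathcal O(1))$ with the trivial action. The new invariant ring is a Segre product, whose Proj is $\operatorname{Proj}A\times\mathbb P^{d-4}$. The new enveloping quotient contains $E\times\mathbb P^{d-4}$, so it has dimension $d$. Its image in $\operatorname{Proj}A$ contains $E$, so by Proposition 4.2 it is not quasi-compact.

The general case follows from this one and the next lemma, since passing to a Veronese subring does not change the enveloping quotient. Induction from $\mathbb G_a$ is Popov's idea [Po]. We must also compactify and resolve without losing invariants or ampleness.

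**Lemma 5.1.** Let $X$ be a smooth projective $\mathbb G_a$-variety with an ample linearisation $L$ and invariant ring $A$. Let $H$ be connected and not reductive. For a suitable subgroup $\mathbb G_a\subseteq H$, the variety $H\times^{\mathbb G_a}X$ has a smooth projective equivariant completion with an ample linearisation whose ring of $H$-invariants is a Veronese subring of $A$.

*Proof.* After replacing $L$ by a power, we may assume that its section ring $S$ is generated by $S_1$.

Choose $\mathbb G_a$ in the centre of $U$. The $\mathbb G_a$-torsor $U\to U/\mathbb G_a$ has affine base, so it is trivial. A Levi decomposition then gives $H\cong Z\times\mathbb G_a$ as right $\mathbb G_a$-varieties, with $Z$ a smooth affine variety. Hence
$$W'=H\times^{\mathbb G_a}X\cong Z\times X .$$
The induced line bundle has section ring $B=k[Z]\otimes S$, and $B^H=1\otimes A$.

Let $z_1,\dots,z_l$ generate $k[Z]$. Choose a finite-dimensional $H$-submodule $P\subseteq B_1$ containing $S_1$ and all $z_jS_1$. Let $k[P]\subseteq B$ be the subalgebra it generates, and put $Y_0=\operatorname{Proj}k[P]$. For $0\ne s\in S_1$ we have
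$$k[P]_{(s)}=k[Z]\otimes S_{(s)}=k[W'_s].$$
So $W'$ is the open subset $\bigcup_{s\in S_1}(Y_0)_s$ of $Y_0$. In particular, every $s\in S_1$ vanishes on $Y_0\setminus W'$.

Functorial resolution [Ko, Chapter 3] gives an equivariant resolution $\pi:Y\to Y_0$ that is a composition of blow-ups with invariant centres disjoint from $W'$. So there is an invariant effective divisor $\Delta$, supported in $Y\setminus W'$, such that $-\Delta$ is $\pi$-ample. Choose $N$ at least as large as every coefficient of $\Delta$, and so large that $M=\pi^*\mathcal O(N)(-\Delta)$ is ample.

A product of $N$ elements of $S_1$ vanishes to order at least $N$ along each component of $\Delta$. So it is a section of $M$. Therefore
$$S^{(N)}\subseteq\bigoplus_jH^0(Y,M^j)\subseteq B^{(N)} .$$
The $H$-invariants of the ring on the right are $A^{(N)}$, and they already lie in the ring on the left. So the middle ring has invariants exactly $A^{(N)}$. ∎

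The dimension and the generic stabiliser in Theorem C are those of $H\times^{\mathbb G_a}X$. This completes the proof. ∎

## 6. Proof of Theorem D

We use three known facts.

**(a)** [Mu] The ring $A$ is the Cox ring of the blow-up $T$ of $\mathbb P^{r-1}$ at $n$ very general points. Let $h,e_1,\dots,e_n$ be the usual basis of $\operatorname{Pic}T$. The polynomial degree is induced by $\deg e_i=1$ and $\deg h=n$.

**(b)** [Mu] Let $\mathbf W$ be the Weyl group generated by the permutations of the $e_i$ and the standard Cremona reflection. For each $w\in\mathbf W$, the variety $T$ is isomorphic in codimension 1 to a blow-up of $\mathbb P^{r-1}$ at $n$ distinct points, whose usual basis corresponds to $w(h),w(e_1),\dots,w(e_n)$. If $\frac12+\frac1r+\frac1{n-r}\le1$, the common $\mathbf W$-orbit of the $e_i$ is infinite.

**(c)** [CT] If $\frac12+\frac1r+\frac1{n-r}>1$, then $A$ is finitely generated.

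In case (c), $E=\operatorname{Proj}A$ is projective. Assume from now on that $\frac12+\frac1r+\frac1{n-r}\le1$.

For $w\in\mathbf W$, let $\xi_1,\dots,\xi_n\in A$ define the prime divisors of classes $w(e_i)$. Let $\zeta_1,\dots,\zeta_r$ be a basis of the sections of $w(h)$, and put $f_w=\xi_1\cdots\xi_n$. Cox rings are unchanged by isomorphisms in codimension 1. Removing the exceptional divisors from the blow-up in (b) leaves $\mathbb P^{r-1}$ minus a finite set. Hence
$$A_{f_w}=\mathbb C[\zeta_1,\dots,\zeta_r,\xi_1^{\pm1},\dots,\xi_n^{\pm1}].$$
So $f_w\in I^{fg}$, and $\mathfrak p_w=A\cap(\zeta_1,\dots,\zeta_r)$ is a point of $E$.

A $\operatorname{Pic}T$-homogeneous element of $A$ outside $\mathfrak p_w$ is a scalar multiple of a monomial in the $\xi_i$. So every component of its divisor has one of the classes $w(e_i)$.

Suppose $E$ is quasi-compact. Then $E\subseteq D_+(g_1)\cup\dots\cup D_+(g_l)$ for some nonzero $\operatorname{Pic}T$-homogeneous $g_j\in A_+$. Their divisors are nonzero. Let $\Omega$ be the finite set of classes of their components.

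For every $w$, some $g_j$ lies outside $\mathfrak p_w$, so $w(e_i)\in\Omega$ for some $i$. Thus $\mathbf W$ is a finite union of cosets of the stabilisers of the $e_i$. By (b), these subgroups have infinite index. This contradicts B. H. Neumann's lemma [Ne], which says that no group is a finite union of cosets of subgroups of infinite index. ∎

## 7. The finite generation ideal

The finite generation ideal of a $k$-domain $R$ consists of $0$ and the $f$ for which $R_f$ is finitely generated [DeKe].

**Corollary 7.1.** Let $R$ be the ring of invariants of a linear algebraic group acting on a normal affine variety. If $\operatorname{trdeg}R\le3$, its finite generation ideal is the radical of a finitely generated ideal. This can fail for $\mathbb G_a$ when $\operatorname{trdeg}R=5$.

*Proof.* For the trivial linearisation, $A=R[t]$, and $E\subseteq\operatorname{Spec}R$ is the complement of the zero set of the finite generation ideal. By Theorem B it is quasi-compact, which is the first assertion.

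For the second, take the ring $A$ of (2). It is the invariant ring of the normal affine variety $\operatorname{Spec}S$. By Proposition 4.2 it is not finitely generated, so its finite generation ideal lies in $A_+$, as in Remark 2.2. Any finitely many elements of that ideal therefore lie in some $\mathfrak p_n$. But $f_n$ belongs to the ideal and not to $\mathfrak p_n$. ∎

Two neighbouring cases are not decided here. One is transcendence degree 4 in Corollary 7.1. The other is quasi-compactness for linear actions of $\mathbb G_a^2$ on projective space, where failure of finite generation was shown only recently by Tevelev [Te].
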